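# Action of Hecke Operators on Siegel Theta Series at Primes Dividing the Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walling's generalized Eichler Commutation Relation gives the action of $T'_j(p^2)$ on the degree $n$ theta series of a positive definite even lattice $L$ when $p$ does not divide the level. We treat the primes dividing the level, with no condition on $p$, $n$, the rank of $L$, or its local structure. We write $\theta(L)|T'_j(p^2)$ as a combination of theta series with coefficients in closed form, and we determine exactly when it vanishes. We show that $\theta(\operatorname{gen}L)$ is an eigenform only when it vanishes, and we compute the minimal polynomial of $T(p)^2$ on $\theta(\operatorname{gen}L)$. Finally, we show that a symmetrized product of the operators satisfies a commutation relation inside the genus of $L$.

## §1. Introduction and statements of results

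A Siegel theta series records the representation numbers of a positive definite lattice $L$, so a formula for its image under a Hecke operator is a relation among these numbers. For $L$ of even rank with $L/pL$ regular, Walling [14], [15] expressed $\theta(L)|T'_j(p^2)$ through theta series from the genus of $L$. She found the $j$ for which this image vanishes, and computed the eigenvalues of the average theta series under $T'_j(p^2)$ and $T(p)^2$.

Here we answer the same questions at all the remaining primes, including $p=2$, for lattices of any rank $m$. Our main result (Theorem 2.3) is
$$\theta(L)|T'_j(p^2)=\sum_K(-1)^{s+d}\,p^{s(s+u-1)+d(d-1)/2}\,\varphi_d(W_K)\,\theta(K),\qquad d=j-r-s.$$
The sum is over an explicit set of even lattices between $pL$ and $\frac1pL$, and it does not raise the level. The integers $r,s$ are given by $p^r=[K:K\cap L]$ and $p^s=[L\cap K^\#:L\cap K]$. The space $W_K$ is a quadratic space over $\mathbb Z/p\mathbb Z$ of dimension $u$, and $\varphi_d$ counts its totally isotropic subspaces of dimension $d$.

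We show that this image vanishes exactly when $j$ exceeds an explicit invariant $\rho(L)$. For every other $j$ it lies outside the span of the genus, and $\theta(\operatorname{gen}L)$ is not an eigenform (Theorem 3.1). So the commutation relation and the eigenform property of [15] do not carry over literally. Two further results take their place.

First, let $w$ be the Witt index of $\mathbb Q_pL$. The minimal polynomial of $T(p)^2$ on $\theta(\operatorname{gen}L)$ is
$$z^{h(L)}\prod_{a=0}^{\min(n,w)}\left(z-p^{a(m-a-1)}\right),$$
with $h(L)$ as defined below. The component belonging to a simple root $p^{a(m-a-1)}$ is an eigenform for every $T'_j(p^2)$, with eigenvalue
$$\lambda_{a,j}=p^{j(j-1)/2}\beta(a,j)\,(p^{m-a-1}-1)\cdots(p^{m-a-j}-1),$$
where $\beta(a,j)$ is the Gaussian binomial coefficient (Theorem 3.4).

Second, after applying $T(p)^{2h(L)}$, a symmetrized product of the operators satisfies a commutation relation inside $\operatorname{gen}L$, with an explicit eigenvalue on the average (Theorem 4.1). We do not obtain the individual coefficients of this last relation in closed form. In both results the exponent $h(L)$ is exact, except when $p=2$ and $n=1$, where we prove only that it is an upper bound.

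We now fix notation. Let $V=\mathbb QL$ carry the positive definite bilinear form $B$, and put $q(v)=\frac12B(v,v)$. A submodule of $V$ is *even* if $q$ is integral on it, and we assume $L$ is even. We write $K^\#$ for the dual of a lattice $K$, and $K_p$, $V_p$ for completions. The level of an even lattice $K$ is the least positive integer $N$ with $Nq(K^\#)\subseteq\mathbb Z$. Throughout, $p$ is a prime and $N$ is a common multiple of $p$ and the level of $L$.

For $x\in V^n$, let $Q(x)=(B(x_i,x_j))$, and let $\langle x\rangle$ be the span of the $x_i$. With $\mathrm e\{*\}=\exp(\pi i\operatorname{Tr}(*))$, set
$$\theta(L;\tau)=\sum_{x\in L^n}\mathrm e\{Q(x)\tau\},\qquad \theta(\operatorname{gen}L)=\int\theta(gL)\,dg.$$
Here $dg$ is the invariant probability measure on $O(V)\backslash O(V\otimes\mathbb A_f)$, with $\mathbb A_f$ the finite adeles. So $\theta(\operatorname{gen}L)$ is the usual average with weights $1/\#O(L')$, normalized to have constant term 1.

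Let $\mathbb F=\mathbb Z/p\mathbb Z$. Quadratic spaces $D$ over $\mathbb F$ may be degenerate. The radical $\operatorname{rad}D$ consists of the vectors of $D^\perp$ at which the quadratic form vanishes, and $D$ is *regular* if $\operatorname{rad}D=0$. We put $\varphi_d(D)=0$ for $d<0$; formulas for $\varphi_d$ are in §§2 and 4 of [15]. The number $\beta(a,i)$ of $i$-dimensional subspaces of $\mathbb F^a$ satisfies
$$\sum_i p^{i(i-1)/2}\beta(a,i)z^i=\prod_{i=0}^{a-1}(1+p^iz).\tag{1.1}$$

Let $\mathbb H$ and $\mathbb H(p)$ be the $\mathbb Z_p$-lattices with $q=xy$ and $q=pxy$. We call a $\mathbb Z_p$-lattice *nearly maximal* if it is the orthogonal sum of a maximal even lattice and copies of $\mathbb H(p)$. Let $h(L)$ be the least $h\ge0$ such that $p^{-h}L_p$ contains a nearly maximal lattice on $V_p$. If $p$ is odd and $p^e$ exactly divides the level of $L$, then $h(L)=\lfloor e/2\rfloor$ (see §6).

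We use the following description of the Hecke operators, from Theorem 6.1 of [8]; see also Proposition 2.1 of [18] and the remark after it.

**Theorem 1.1.** *Let $F=\sum_Tc(T)\mathrm e\{T\tau\}$ be a Siegel modular form of degree $n$, integral weight $k$ and level $N$, with $p\mid N$. Put $\widetilde T_j(p^2)=p^{j(k-n-1)}T_j(p^2)$, with $T_j(p^2)$ normalized as in [15]. For $T$ even integral, the $T$th coefficient of $F|T(p)$ is $c(pT)$, and that of $F|\widetilde T_j(p^2)$ is $\sum_Gc({}^tGTG)$. Here $G\mathbb Z^n$ runs once over the lattices of index $p^j$ in $\mathbb Z^n$ that contain $p\mathbb Z^n$.*

For odd $m$ we take these formulas as definitions. The operators commute, and we write $U=T(p)^2=\widetilde T_n(p^2)$. Following [15], we set
$$T'_j(p^2)=\sum_{i=0}^j(-1)^ip^{i(i-1)/2}\beta(n-j+i,i)\,\widetilde T_{j-i}(p^2).$$
By the formal inversion in Proposition 3.2 of [15], this is equivalent to
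$$\widetilde T_j(p^2)=\sum_{i=0}^j\beta(n-i,j-i)\,T'_i(p^2).\tag{1.2}$$

The method of [15] is to compute the coefficients of $\theta(L)|T'_j(p^2)$ and of sums over neighbours of $L$, and to compare them. When $p\mid N$ there is no evident family of lattices to compare with, so we find one by Möbius inversion. Proposition 2.1 describes $\theta(L)|T'_j(p^2)$ as a sum over vectors, and Proposition 2.2 converts it into a sum over lattices. The coefficients are alternating sums over totally isotropic subspaces, which we evaluate in §5.

In §3 we study the average theta series by restricting to totally isotropic submodules of $V_p$ and filtering by rank. This device is due to Rallis [13] and Kudla [11]. In §4 we combine it with the Bernstein centre. The facts we need about nearly maximal lattices are proved in §6.

For primes not dividing the level, see also [13], and see [16], [7], [5] for odd rank, number fields and Hermitian forms. At primes dividing the level, the closest earlier result is Evdokimov's explicit formula for $\theta(L)|T(p)$ in even rank [6]. We know of no earlier such formula for $T_j(p^2)$ with $j<n$. For $n=2$ and maximal lattices of odd level, Walling [17] used shift and twist operators to build maps for which $\theta(\operatorname{gen}L)$ is an eigenform.

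The numbers $p^{a(m-a-1)}$ are known from the denominators of Kitaoka's series of local densities [4], [9]. For square-free level, Hecke eigenvalues of Eisenstein series are computed in [18]. Theorem 3.4 determines which factors occur for each lattice, and to what power. For background on quadratic forms, see [10] and [12].

## §2. The commutation relation for $T'_j(p^2)$

The first proposition extends a computation made for $n=2$, $j=1$ in Proposition 4.3 of [17].

**Proposition 2.1.** *For $0\le j\le n$, we have $\theta(L)|T'_j(p^2)=\sum_x\mathrm e\{Q(x)\tau\}$, where $x$ varies over the elements of $(\frac1pL)^n$ such that $\langle x\rangle$ is even and $\dim(\langle x\rangle+L)/L=j$.*

*Proof.* Call the right side $F_j$. The coefficient of $\theta(L)$ at ${}^tGTG$ counts the $x\in V^n$ with $Q(x)=T$ and $xG\in L^n$. The last condition says that $x\in(\frac1pL)^n$ and that $G\mathbb Z^n/p\mathbb Z^n$ lies in the kernel of the map $\mathbb F^n\to\frac1pL/L$ defined by $x$. If this map has rank $i$, then $\beta(n-i,j-i)$ of the $G$ qualify. Thus $\theta(L)|\widetilde T_j(p^2)=\sum_i\beta(n-i,j-i)F_i$ for all $j$. Now compare with (1.2). $\square$

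Let $J$ be a lattice on $V$, not necessarily even. For an even lattice $K\subseteq J$ on $V$, set
$$D_J(K)=\{v\in J\cap K^\#:\ pv\in K,\ pq(v)\in\mathbb Z\}/K.$$
This is a quadratic space over $\mathbb F$ with form $pq(v)$ modulo $p$. Its totally isotropic subspaces are the $K'/K$ with $K'$ even, $K\subseteq K'\subseteq J$ and $pK'\subseteq K$. For an $\mathbb F$-space $X$ of dimension $t$, put $\eta(X)=(-1)^tp^{t(t-1)/2}$.

**Proposition 2.2.** *Let $J_0\subseteq J\cap J^\#$ be an even lattice of $p$-power index in $J$. Let $f$ be a function on the even submodules $X$ of $J$ such that $f(X+J_0)=f(X)$. Then*
$$\sum_{x\in J^n,\ \langle x\rangle\text{ even}}f(\langle x\rangle)\,\mathrm e\{Q(x)\tau\}=\sum_K\Big(\sum_{K'}\eta(K'/K)f(K')\Big)\theta(K).$$
*Here $K$ varies over the even lattices with $J_0\subseteq K\subseteq J$, and $K'/K$ over the totally isotropic subspaces of $D_J(K)$.*

*Proof.* Only those $x\in J^n$ with even span occur on either side. Fix one, and put $X=\langle x\rangle+J_0$, which is even. The multiplicity of $x$ on the right is
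$$\sum_{K'}f(K')\sum_{X+pK'\subseteq K\subseteq K'}\eta(K'/K),$$
where $K'$ varies over the even lattices between $X$ and $J$. By (1.1) with $z=-1$, the inner sum is 0 unless $X+pK'=K'$. As $K'/X$ is a $p$-group, this forces $K'=X$. So the multiplicity is $f(X)=f(\langle x\rangle)$. $\square$

Now let $K$ be even with $pL\subseteq K\subseteq\frac1pL$, and set
$$K^*=\{v\in K^\#:\ pv\in K\cap L,\ pq(v)\in\mathbb Z\}.$$
We call $K$ *admissible* if $K^\#\subseteq K^*+L^\#$. Since $L$ is even, the image $E$ of $L\cap K^\#$ in the quadratic space $K^*/K$ is totally isotropic. We put
$$W_K=E^\perp/E,\qquad r=\dim K/(K\cap L),\qquad s=\dim E,\qquad u=\dim W_K.$$

**Theorem 2.3.** *For $1\le j\le n$,*
$$\theta(L)|T'_j(p^2)=\sum_{K\text{ admissible}}c_j(K)\,\theta(K),$$
*where, with $d=j-r-s$,*
$$c_j(K)=(-1)^{s+d}\,p^{s(s+u-1)+d(d-1)/2}\,\varphi_d(W_K).$$
*Every admissible lattice has level dividing $N$.*

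*Proof.* Apply Proposition 2.2 with $J=\frac1pL$ and $J_0=pL$. Take $f(X)=1$ if $\dim(X+L)/L=j$, and $f(X)=0$ otherwise. By Proposition 2.1, the left side is $\theta(L)|T'_j(p^2)$.

Fix $K$, and put $D=D_J(K)=K^*/K$. We have $K^*\cap(K+L)=K+(L\cap K^\#)$. So for a subspace $X=K'/K$ of $D$,
$$\dim(K'+L)/L=r+\dim(X+E)/E.$$
The coefficient of $\theta(K)$ is therefore the sum of $\eta(X)$ over the totally isotropic $X\subseteq D$ with $\dim(X+E)/E=j-r$. By Lemma 5.1, this is $c_j(K)$ if $E\cap D^\perp=0$, and 0 otherwise.

Since $K\subseteq(K^*)^\#\subseteq K^\#$, the space $E\cap D^\perp$ is the image of $L\cap(K^*)^\#$. It vanishes if and only if $L\cap(K^*)^\#\subseteq K$. On taking duals, this becomes the condition that $K$ is admissible.

Finally, let $K$ be admissible and let $y\in K^\#$. Write $y=v+v'$ with $v\in K^*$ and $v'\in L^\#$. Then
$$Nq(y)=\tfrac Np\,pq(v)+\tfrac Np\,B(pv,v')+Nq(v')\in\mathbb Z.\qquad\square$$

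The coefficients depend only on the isometry class of the pair $(L_p,K_p)$. Replacing $L$ by $gL$ and integrating over $g$ gives the following.

**Corollary 2.4.** *We have $\theta(\operatorname{gen}L)|T'_j(p^2)=\sum_Kc_j(K)\,\theta(\operatorname{gen}K)$, where $K$ varies over the admissible lattices.*

## §3. Vanishing of theta series, and the action of $T(p)^2$ on the average

Let $R$ be the preimage in $L$ of $\operatorname{rad}(L/pL)$. Then $q$ modulo $p$ is a quadratic form on $L/R$, and $\frac1pq$ modulo $p$ is one on $R/pL$. Writing $\iota$ for the largest dimension of a totally isotropic subspace, set
$$\rho(L)=\iota(L/R)+\iota(R/pL).$$
If $m=2k$ and $L/pL$ is regular, then $\rho(L)$ is $k$ or $k-1$, which is the threshold in Theorem 3.3 of [15].

We will use the functional $\kappa(F)=\lim_{\varepsilon\to0^+}\varepsilon^{mn/2}F(i\varepsilon I)$. If $F$ is the sum of $\mathrm e\{Q(x)\tau\}$ over $t$ cosets of $K^n$ in $V^n$, then comparison with a Gaussian integral gives
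$$\kappa(F)=t\,(\det K)^{-n/2}.\tag{3.1}$$

**Theorem 3.1.** *Let $1\le j\le n$.*

(a) *$\theta(L)|T'_j(p^2)=0$ if and only if $j>\rho(L)$.*

(b) *If $j\le\rho(L)$, then $\theta(L)|T'_j(p^2)$ is not a linear combination of theta series from $\operatorname{gen}L$, and $\theta(\operatorname{gen}L)$ is not an eigenform for $T'_j(p^2)$.*

(c) *$\theta(\operatorname{gen}L)$ is an eigenform for all the $T'_j(p^2)$ if and only if $V_p$ is anisotropic and $L_p$ is maximal.*

*Proof.* (a) By Proposition 2.1, we must show that $\rho(L)$ is the largest dimension of $(Y+pL)/pL$ among the submodules $Y\subseteq L$ with $q(Y)\subseteq p^2\mathbb Z$. This is a question modulo $p^2L$, so we may work over $\mathbb Z_p$. The images of $Y$ in $L/R$ and of $Y\cap R$ in $R/pL$ are totally isotropic, so the dimension is at most $\rho(L)$.

Conversely, Hensel's Lemma gives $L_p=\mathbb H^a\perp L'$ with $a=\iota(L/R)$, and then $R/pL\simeq(R_p\cap L')/pL'$. Let $Y'\subseteq R_p\cap L'$ be the preimage of a totally isotropic subspace of largest dimension. Let $Y_0$ be a totally isotropic direct summand of $\mathbb H^a$ of rank $a$. Then $Y_0\perp Y'$ attains the bound.

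(b) By (a), Proposition 2.1 and (3.1), the form $F=\theta(L)|T'_j(p^2)$ has constant term 0 and $\kappa(F)>0$. On the span of the genus, however, $\kappa$ equals $(\det L)^{-n/2}$ times the constant term. Likewise $\theta(\operatorname{gen}L)|T'_j(p^2)$ has constant term 0 and positive $\kappa$.

(c) By (a) and (b), the condition is $\rho(L)=0$. By the proof of (a), this says that $L_p=\{v\in V_p:q(v)\in\mathbb Z_p\}$. Now use 91:1 of [12]. $\square$

Let $\mathcal L$ be the set of even lattices on $V$ that are isometric to $L$ at all primes other than $p$. Let $\mathcal N\subseteq\mathcal L$ consist of those that are nearly maximal at $p$. Write $\Theta$ and $\Theta_0$ for the spans of the theta series of $\mathcal L$ and $\mathcal N$. The determinants in $\mathcal N$ are bounded, so $\Theta_0$ has finite dimension.

Part (a) of the next proposition is an analogue of Böcherer's theorem [3] that $T(p)$ is injective when $p$ exactly divides the level.

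**Proposition 3.2.**

(a) *$U$ maps $\Theta_0$ bijectively onto itself.*

(b) *If $h\ge h(L)$, then $\theta(L')|U^h\in\Theta_0$ for all $L'\in\operatorname{gen}L$.*

(c) *If $(p,n)\ne(2,1)$ and $\theta(\operatorname{gen}L)|U^h\in\Theta_0$, then $h\ge h(L)$.*

*Proof.* We use Proposition 2.2 with $f=1$. By Corollary 5.2, a lattice $K$ then has nonzero coefficient exactly when $D_J(K)$ is regular.

(a) For $K\in\mathcal N$, let $K^\flat$ be the preimage in $K$ of $\operatorname{rad}(K/pK)$, with its form scaled by $1/p$. By §§82 and 91 of [12], we can write $K_p=\mathbb H^a\perp\mathbb H(p)^b\perp A$. Here $A=\{v\in V_0:q(v)\in\mathbb Z_p\}$, with $V_0$ anisotropic. By Hensel's Lemma, the preimage of $\operatorname{rad}(A/pA)$ is $\{v\in V_0:q(v)\in p\mathbb Z_p\}$, which is maximal after scaling. The operation $\flat$ also exchanges $\mathbb H$ and $\mathbb H(p)$.

Hence $K^\flat$ is nearly maximal at $p$, and $K^{\flat\flat}$ is $pK$ scaled by $p^{-2}$. So $\flat$ is a bijection from $\mathcal N$ onto the corresponding set $\mathcal N'$ for the scaled space.

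Take $J$ to be $K$ scaled by $1/p$, and $J_0=pK$. The left side in Proposition 2.2 is then $\theta(K)|T(p)$ (compare [6]). The lattices on the right are the preimages of the totally isotropic subspaces $C\subseteq K/pK$, and the associated space is $C^\perp/C$. This is regular if $C=\operatorname{rad}(K/pK)$, and is not regular unless $C\supseteq\operatorname{rad}(K/pK)$.

So $\theta(K)|T(p)$ is a nonzero multiple of $\theta(K^\flat)$ plus a combination of theta series of larger even lattices. These lattices lie in $\mathcal N'$ by Lemma 6.1(b). By induction on the determinant, $T(p)$ maps $\Theta_0$ onto the span of the theta series of $\mathcal N'$. Applying this twice, $U$ maps $\Theta_0$ onto itself.

(b) Take $J=p^{-h}L'$ and $J_0=p^hL'$. The left side is $\theta(L')|U^h$. By Lemma 6.1(c), every lattice with nonzero coefficient lies in $\mathcal N$.

(c) Let $C$ be an integral symmetric $n\times n$ matrix. Apply the inversion formula
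$$\theta(K;-\tau^{-1})=\det(\tau/i)^{m/2}(\det K)^{-n/2}\theta(K^\#;\tau)$$
at $\tau=C+i\varepsilon I$, and let $\varepsilon\to0^+$. By (3.1), the rule
$$\theta(K)\longmapsto(\det K)^{-n}\sum_{x\in(K^\#/K)^n}\mathrm e\{Q(x)C\}$$
extends to a linear functional on $\Theta$.

Let $N'$ be the prime-to-$p$ part of $N$. Take for $C$ the matrix $pN'(1)$ or, if $n\ge2$, the matrix $pN'\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, padded with zeros. The resulting functionals send $\theta(K)$ to the Gauss sums $g_1(K_p)$ and $g_2(K_p)$ of Lemma 6.2.

Let $M$ be maximal among the even sublattices of $p^{-h}L_p$, and let $M_0$ be a maximal even lattice on $V_p$. Expand $\theta(\operatorname{gen}L)|U^h$ as in (b). By Lemma 6.1(c), each lattice that occurs has the same Gauss sums as $M$. Each lattice in $\mathcal N$ has the same Gauss sums as $M_0$. In any expansion of this form the coefficients sum to 1, its constant term.

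So the hypothesis gives $g_1(M)=g_1(M_0)$, and also $g_2(M)=g_2(M_0)$ if $n\ge2$. By Lemma 6.2, $M$ is nearly maximal. $\square$

By (a) and (b), applied to every lattice in $\mathcal L$, we have $\Theta=\Theta_0\oplus\Theta_{\rm nil}$, where $\Theta_{\rm nil}$ consists of the forms killed by a power of $U$. The $\widetilde T_j(p^2)$ preserve $\Theta$ by Theorem 2.3. They commute with $U$, so they preserve both summands.

We next pass to functions on $V_p^n$. Let $\mathcal S$ be the space of locally constant, compactly supported, $GL_n(\mathbb Z_p)$-invariant functions on $V_p^n$ that are supported on tuples with even span. Such a function depends only on the $\mathbb Z_p$-span of its argument. Put $(f|\widetilde T_j(p^2))(x)=\sum_Gf(xG)$ if $x$ has even span, and 0 otherwise.

Let $f^p$ be the characteristic function of $\prod_{\ell\ne p}L_\ell^n$. For $g\in O(V\otimes\mathbb A_f)$, set
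$$\vartheta_g(f)=\sum_{x\in V^n}(f\otimes f^p)(g^{-1}x)\,\mathrm e\{Q(x)\tau\},\qquad\overline\vartheta(f)=\int\vartheta_g(f)\,dg.$$
As in Proposition 2.1, these maps commute with the $\widetilde T_j(p^2)$. The map $\overline\vartheta$ is $O(V_p)$-invariant, and it sends the characteristic function of $L_p^n$ to $\theta(\operatorname{gen}L)$.

Put $n_0=\min(n,w)$. For $0\le a\le n_0$, let $\mathcal X_a$ be the set of totally isotropic $\mathbb Z_p$-lattices of rank $a$ in $V_p$. Let $\mathcal S_a$ consist of the $f\in\mathcal S$ that vanish on $\mathcal X_i$ for all $i<a$, and put $\mathcal M_a=\overline\vartheta(\mathcal S_a)$. Finally, set
$$\lambda_a=p^{a(m-a-1)},\qquad P(z)=\sum_{j=0}^np^{j(j-1)/2}\,\widetilde T_j(p^2)\,z^j.$$

**Proposition 3.3.** *The spaces $\mathcal S_a$ and $\mathcal M_a$ are stable under the $T'_j(p^2)$. Each element of $\mathcal S_{n_0+1}$ is killed by a power of $U$. For $a\le n_0$, the quotient $\mathcal M_a/\mathcal M_{a+1}$ has dimension at most 1, and $U$ and $T'_j(p^2)$ act on it by $\lambda_a$ and $\lambda_{a,j}$.*

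*Proof.* For $X\in\mathcal X_a$, put $\Pi_if(X)=\sum f(X')$, summed over the $X'$ of index $p^i$ in $X$ that contain $pX$. If $x$ spans $X$, then $xG$ spans a given such $X'$ for exactly $\beta(n-a,j-i)p^{(a-i)(j-i)}$ of the $G$ in Theorem 1.1. So by (1.1), on $\mathcal X_a$ we have
$$f|P(z)=\prod_{i=a}^{n-1}(1+p^iz)\cdot\sum_{i=0}^ap^{i(i-1)/2}z^i\,\Pi_if,\qquad f|U=\Pi_af.\tag{3.2}$$
This proves stability.

If $f\in\mathcal S_{n_0+1}$, then the matrix $Q(x)$ is bounded away from 0 on the compact support of $f$. For $x$ with even span we have $(f|U^h)(x)=f(p^hx)$, so $f|U^h=0$ for large $h$.

Let $Z_a$ be the set of linearly independent $x\in V_p^a$ with $Q(x)=0$, so that $\mathcal X_a=Z_a/GL_a(\mathbb Z_p)$. By Witt's Theorem, $O(V_p)$ is transitive on $Z_a$. The map $Q$ is a submersion along $Z_a$. Dividing the Haar measure on $V_p^a$ by that on symmetric matrices therefore gives a positive $O(V_p)$-invariant measure $\nu_a$ on $Z_a$. It satisfies
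$$\nu_a(YG)=|\det G|_p^{\,m-a-1}\nu_a(Y)\qquad(G\in GL_a(\mathbb Q_p)).\tag{3.3}$$

Restriction maps $\mathcal S_a$ onto the locally constant, compactly supported functions on $\mathcal X_a$, with kernel $\mathcal S_{a+1}$. (To lift the characteristic function of a compact open set, take the tuples spanning its members and add $p^tL_p^n$ with $t$ large.) An invariant distribution on a homogeneous space is unique up to a scalar. So any such function with integral 0 is a finite sum of differences $g\phi-\phi$ with $g\in O(V_p)$.

Hence, for $f\in\mathcal S_a$, the class of $\overline\vartheta(f)$ modulo $\mathcal M_{a+1}$ depends only on $\int f\,d\nu_a$. This bounds the dimension.

Put $y=p^{m-a-1}$. By (3.3), $\Pi_i$ multiplies the integral by $\beta(a,i)y^i$. In particular $U$ acts by $\lambda_a$. Counting linear maps $\mathbb F^i\to\mathbb F^{m-a-1}$ by their kernels gives $y^i=\sum_j\beta(i,j)\prod_{0\le l<j}(y-p^l)$, and hence
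$$\beta(a,i)y^i=\sum_j\beta(a-j,i-j)\lambda_{a,j}.$$
By (1.1) and (3.2), $P(z)$ thus acts on the quotient by
$$\sum_jp^{j(j-1)/2}z^j\prod_{i=j}^{n-1}(1+p^iz)\cdot\lambda_{a,j}.$$
By (1.1) and (1.2), $P(z)$ equals this same expression with $T'_j(p^2)$ in place of $\lambda_{a,j}$. The polynomials in $z$ that appear are linearly independent, so $T'_j(p^2)$ acts by $\lambda_{a,j}$. $\square$

**Theorem 3.4.**

(a) *The minimal polynomial of $T(p)^2$ on $\theta(\operatorname{gen}L)$ is $z^h\prod_{a=0}^{n_0}(z-\lambda_a)$. Here $h=h(L)$ if $(p,n)\ne(2,1)$, and $h\le h(L)$ in all cases.*

(b) *The $\lambda_a$ are distinct, except that $\lambda_{n_0-1}=\lambda_{n_0}$ when $m=2n_0$. If $\lambda_a$ is a simple root, then the corresponding component $E_a$ of $\theta(\operatorname{gen}L)$ is nonzero, and $E_a|T'_j(p^2)=\lambda_{a,j}E_a$ for $1\le j\le n$.*

*Proof.* Put $F=\theta(\operatorname{gen}L)$. By Proposition 3.3, its minimal polynomial divides $z^h\prod_a(z-\lambda_a)$ for some $h$. The exact power of $z$ is the least $h$ with $F|U^h\in\Theta_0$, which is given by Proposition 3.2. Also $\lambda_a/\lambda_{a-1}=p^{m-2a}$, which proves the first statement of (b).

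We must show that no factor $z-\lambda_a$ can be omitted. For $a=0$ this follows from the constant term. Passing from degree $n$ to degree $a$ by Siegel's $\Phi$ operator commutes with $U$. So it suffices to take $n=a$ with $1\le a\le w$, and to show that the last factor cannot be omitted. If it could, then $\kappa(F|U^t)=O(\lambda_{a-1}^t)$, since $\lambda_0<\cdots<\lambda_{a-1}$.

On the other hand, giving $L_p^a$ volume 1, we see from (3.1) that
$$\kappa(F|U^t)=(\det L)^{-a/2}p^{tam}\operatorname{vol}\{x\in L_p^a:\ p^{-2t}Q(x)\text{ is even integral}\}.$$
Restrict $x$ to compact open sets of linearly independent tuples, and use the definition of $\nu_a$. This gives, for some $c>0$,
$$\liminf_{t\to\infty}\lambda_a^{-t}\kappa(F|U^t)\ge c\,\nu_a(Z_a\cap L_p^a)>0.$$
When $2a<m$ we have $\lambda_{a-1}<\lambda_a$, so this is a contradiction.

Suppose $2a=m$. Let $Y$ be the nonempty open set of tuples in $Z_a$ that span a direct summand of $L_p$. Then $Z_a\cap L_p^a$ is the disjoint union of the sets $YG$, where $GL_a(\mathbb Z_p)G$ varies over the cosets of nonsingular integral matrices. At least $p^{i(a-1)}$ cosets have $|\det G|_p=p^{-i}$. By (3.3), each contributes $p^{-i(a-1)}\nu_a(Y)$. So the lower limit is infinite, which is again a contradiction. This proves (a).

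If $\lambda_a$ is simple, then the generalized $\lambda_a$-eigenspace of $U$ in $\mathcal M_0$ maps isomorphically onto $\mathcal M_a/\mathcal M_{a+1}$. It is stable under the $T'_j(p^2)$, so Proposition 3.3 gives the rest of (b). $\square$

## §4. A commutation relation inside the genus

For $z>0$, set
$$S(z)=p^{n(m-n-1)/2}\,P(p^{1-m/2}z)\,P(p^{1-m/2}z^{-1}),$$
$$\Lambda_n(z)=\prod_{i=1}^n\left(z+z^{-1}+p^{m/2-i}+p^{i-m/2}\right).$$

**Theorem 4.1.** *Let $h=h(L)$. For each $z>0$ there are finitely many $K\in\operatorname{gen}L$, and numbers $\omega_z(K)$ with sum $\Lambda_n(z)$, such that*
$$\theta(L)|S(z)U^h=\sum_K\omega_z(K)\,\theta(K)|U^{h+1}.$$
*Moreover,*
$$\theta(\operatorname{gen}L)|S(z)U^h=\Lambda_n(z)\,\theta(\operatorname{gen}L)|U^{h+1}.$$
*If $(p,n)\ne(2,1)$, there is no smaller $h\ge0$ for which the second identity holds for all $z$.*

In particular, suppose $L_p$ is nearly maximal, as it is when $L$ is maximal or when $p^2$ does not divide its level. Then the operator $S(z)U^{-1}$ on $\Theta_0$ preserves the span of the genus, and $\theta(\operatorname{gen}L)$ is an eigenform for it with eigenvalue $\Lambda_n(z)$.

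*Proof.* A minimal Levi subgroup of $SO(V_p)$ is $(\mathbb Q_p^\times)^w\times SO(V_0)$, with $V_0$ anisotropic. Its unramified characters are given by their values $t_1,\dots,t_w$ at $p$.

We use the following facts from [1] and §2 of [2]. Let $\phi(t_1,\dots,t_w)$ be a Laurent polynomial invariant under permuting and inverting the variables. There is an element $\zeta$ of the Bernstein centre that acts by $\phi(t)$ on the normalized principal series with parameter $t$. It acts on every smooth representation and commutes with all intertwining maps. On a representation obtained by normalized parabolic induction, it acts through the central element of the Levi subgroup given by the same polynomial.

We take
$$\phi(t)=\frac{\Lambda_n(z)}{\Lambda_w(z)}\prod_{i=1}^w(z+z^{-1}+t_i+t_i^{-1}).$$

Consider the smooth functions on an $SO(V_p)$-orbit in $\mathcal X_a$. They are obtained by unnormalized induction from the stabilizer of a totally isotropic $a$-dimensional space $Y$. The inducing representation consists of the smooth functions on the set of lattices on $Y$. The orthogonal factor of the Levi subgroup acts trivially on it, so its parameters are $t_i=p^{m/2-i}$ for $a<i\le w$.

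The Bernstein centre of $GL(Y)$ acts through the Satake isomorphism. In terms of Satake parameters $\alpha_i$,
$$\sum_{i=0}^ap^{i(i-1)/2}\Pi_iz^i=\prod_{i=1}^a\left(1+p^{(a-1)/2}\alpha_i^{-1}z\right).$$
The modulus character of the stabilizer is $|\det|_p^{m-a-1}$, so $t_i=p^{(m-a-1)/2}\alpha_i$ for $i\le a$. Put $t_i=p^{m/2-i}$ for all $i>a$. Then (3.2) says that on $\mathcal X_a$,
$$P(p^{1-m/2}z)=\prod_{i=1}^n(1+z/t_i),\qquad U=p^{n(m-n-1)/2}\prod_{i=1}^nt_i^{-1}.$$
Therefore, on every $\mathcal X_a$,
$$S(z)=U\prod_{i=1}^n(z+z^{-1}+t_i+t_i^{-1})=U\zeta.$$

Let $f$ be the characteristic function of $L_p^n$. Then $\zeta f$ lies in the span of the $SO(V_p)$-translates of $f$. So it is a finite combination, with coefficients $\omega_z(K)$, of the characteristic functions of $K_p^n$ for lattices $K\in\operatorname{gen}L$ that equal $L$ away from $p$. Evaluating on $\mathcal X_0$ shows that the coefficients sum to $\Lambda_n(z)$.

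The function $f|S(z)-(\zeta f)|U$ lies in $\mathcal S_{n_0+1}$. By Proposition 3.3, its images under $\vartheta_1$ and $\overline\vartheta$ lie in $\Theta_{\rm nil}$. By Proposition 3.2(b) and the stability of $\Theta_0$, the operator $U^{h(L)}$ sends these images into $\Theta_0$. So it kills them, which proves both identities.

For the last statement, let $F'$ be the component of $\theta(\operatorname{gen}L)$ in $\Theta_{\rm nil}$. By the bound on the level in Theorem 2.3, $F'$ generates a finite-dimensional module under the $\widetilde T_j(p^2)$. On this module $U$ is nilpotent. Since $P(0)=1$, the operator $S(z)$ is invertible there for all but finitely many $z$. For such $z$, the operator $S(z)-\Lambda_n(z)U$ is also invertible. So the second identity forces $F'|U^h=0$, and Proposition 3.2(c) applies. $\square$

## §5. A lemma on quadratic spaces over $\mathbb Z/p\mathbb Z$

Let $D$ be a quadratic space over $\mathbb F$ with bilinear form $b$, and let $E$ be a totally isotropic subspace of dimension $s$. Let $\sigma_i(D,E)$ be the sum of $\eta(X)$ over the totally isotropic $X\subseteq D$ with $\dim(X+E)/E=i$. The argument below is valid for all $p$, including $p=2$.

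**Lemma 5.1.** *If $E\cap D^\perp\ne0$, then $\sigma_i(D,E)=0$. Otherwise, with $W=E^\perp/E$, $u=\dim W$ and $d=i-s$,*
$$\sigma_i(D,E)=(-1)^{s+d}p^{s(s+u-1)+d(d-1)/2}\varphi_d(W).$$

*Proof.* For $s=0$ this is the definition. Suppose $s>0$, and take $e\in E$ with $e\ne0$.

Group the $X\subseteq e^\perp$ according to the totally isotropic space $X'=X+\mathbb Fe$. If $\dim X'=t+1$, the group consists of $X'$ and the $p^t$ complements of $\mathbb Fe$ in $X'$. These all have the same sum with $E$, and they contribute
$$(-1)^{t+1}p^{t(t+1)/2}+p^t(-1)^tp^{t(t-1)/2}=0.$$
If $e$ can be chosen in $D^\perp$, this accounts for every $X$, and the first claim follows.

Now suppose $E\cap D^\perp=0$, so that $\dim D=u+2s$. Put $\overline D=e^\perp/\mathbb Fe$ and $\overline E=E/\mathbb Fe$. If $X\not\subseteq e^\perp$ has dimension $t+1$, then $e\notin X$. So $X\cap e^\perp$ maps isomorphically onto a totally isotropic $\overline X\subseteq\overline D$ of dimension $t$. We have $\eta(X)=-p^t\eta(\overline X)$ and
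$$\dim(X+E)/E=1+\dim(\overline X+\overline E)/\overline E.$$

Fix $\overline X$. There are $p^{\dim D-2}$ isotropic vectors $v$ with $b(v,e)=1$, one in each coset of $\mathbb Fe$ on which $b(\cdot,e)=1$. Each lies in exactly one $X$ above $\overline X$, because $(\mathbb Fe+\mathbb Fv)^\perp$ maps isometrically onto $\overline D$. Each such $X$ contains $p^t$ of these vectors. Hence
$$\sigma_i(D,E)=-p^{u+2s-2}\,\sigma_{i-1}(\overline D,\overline E).$$

If $e'\in E$ is orthogonal to $e^\perp$, then $e'-ce\in D^\perp$ for some $c\in\mathbb F$, and so $e'=ce$. Thus $\overline E\cap\overline D^\perp=0$. Also $\overline E^\perp/\overline E\simeq W$. Induction on $s$ completes the proof. $\square$

**Corollary 5.2.** *The sum of $\eta(X)$ over all totally isotropic $X\subseteq D$ is nonzero if and only if $D$ is regular.*

*Proof.* Take $E$ maximal totally isotropic. Then $E\cap D^\perp=\operatorname{rad}D$, and $W$ is anisotropic. Now sum the lemma over $i$. $\square$

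## §6. Lemmas on lattices over $\mathbb Z_p$

For an even lattice $K$ on $V_p$, let $\Delta(K)=K^\#/K$, with its nondegenerate quadratic form $q$ valued in $\mathbb Q_p/\mathbb Z_p$. Let
$$D(K)=\{v\in\Delta(K):pv=0,\ pq(v)=0\},$$
a quadratic space over $\mathbb F$. A hyperbolic plane in $D(K)$ splits $\Delta(K)$. An even lattice containing $K$ with index $p$ corresponds to an isotropic line $\langle e\rangle\subseteq D(K)$, and its discriminant form is $e^\perp/\langle e\rangle$, taken in $\Delta(K)$. In particular, $K$ is maximal if and only if $D(K)$ is anisotropic.

**Lemma 6.1.**

(a) *$K$ is nearly maximal if and only if $D(K)$ is regular.*

(b) *An even lattice containing a nearly maximal lattice on $V_p$ is nearly maximal.*

(c) *Let $J$ be any lattice on $V_p$, and let $M$ be maximal among its even sublattices. If $K\subseteq J$ is even and $D_J(K)$ is regular, then $\Delta(K)$ is isometric to the orthogonal sum of $\Delta(M)$ and hyperbolic planes. If $J$ contains a nearly maximal lattice on $V_p$, then every such $K$ is nearly maximal.*

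*Proof.* (a) Since $D(\mathbb H(p))$ is a hyperbolic plane, the condition is necessary. Conversely, suppose $D(K)$ is regular and isotropic. Take $v,v'\in K^\#$ representing a hyperbolic pair. By Hensel's Lemma, $\mathbb Z_p\,pv+\mathbb Z_p\,pv'\simeq\mathbb H(p)$. This lattice pairs with $K$ into $p\mathbb Z_p$, so it splits $K$. Now use induction on the rank.

(b) We may assume the index is $p$. The corresponding isotropic vector of the regular space $D(K)$ lies in a hyperbolic plane. Passing to the larger lattice removes this plane from $\Delta(K)$, so (a) applies.

(c) First let $M'$ also be maximal among the even sublattices of $J$. Since $M+(M'\cap M^\#)$ is even, we have $M'\cap M^\#=M\cap M'$. Likewise $M\cap M'^\#=M\cap M'$. Taking duals in the first equality gives $M^\#=M+(M^\#\cap M'^\#)$. Hence, by symmetry,
$$\Delta(M)\simeq(M^\#\cap M'^\#)/(M\cap M')\simeq\Delta(M').$$

Now write $D_J(K)=H\perp D_0$, with $H$ hyperbolic and $D_0$ anisotropic, and write $\Delta(K)=H\perp\Delta'$. Let $M'\subseteq J$ be the preimage of a maximal totally isotropic subspace of $H$. Then $\Delta(M')\simeq\Delta'$. An even sublattice of $J$ containing $M'$ with index $p$ would give an isotropic vector in $\Delta'\cap D_J(K)=D_0$. So $M'$ is maximal among the even sublattices of $J$, and the first claim follows.

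For the second claim, choose $M$ to contain a nearly maximal lattice, and apply (b) and (a). $\square$

**Remark.** By (a), a lattice of level dividing $p$ is nearly maximal. For odd $p$ the converse also holds, since a maximal lattice has an orthogonal basis whose norms have valuation 0 or 1.

So for odd $p$, if $J$ contains a nearly maximal lattice $K$ on $V_p$, then $pJ^\#\subseteq pK^\#\subseteq K\subseteq J$. Conversely, if $pJ^\#\subseteq J$, we obtain such a $K$ by multiplying the vectors of an orthogonal basis of $J$ by suitable powers of $p$. This gives the formula $h(L)=\lfloor e/2\rfloor$ of §1.

Fix a faithful character $\psi$ of $\mathbb Q_p/\mathbb Z_p$. With $\Delta=\Delta(K)$, set
$$g_1(K)=\frac1{|\Delta|}\sum_{v\in\Delta}\psi(pq(v)),\qquad g_2(K)=\frac1{|\Delta|^2}\sum_{v,v'\in\Delta}\psi(pB(v,v')).$$
Adding a hyperbolic plane to $\Delta$ changes neither sum.

**Lemma 6.2.** *Let $M_0$ be a maximal even lattice on $V_p$. Then $K$ is nearly maximal if and only if $g_i(K)=g_i(M_0)$ for $i=1,2$. For odd $p$, the condition for $i=1$ suffices.*

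*Proof.* All maximal even lattices on $V_p$ are isometric (91:2 of [12]), so the conditions are necessary.

Let $\Delta[p]$ be the kernel of multiplication by $p$; the function $pq$ is additive on it. Orthogonality of characters gives $g_2(K)=1/|p\Delta|$. It also gives $|g_1(K)|^2=g_2(K)$ if $pq$ vanishes on $\Delta[p]$, and $g_1(K)=0$ otherwise. For odd $p$ the first alternative always holds, so $g_1$ determines $g_2$.

Suppose both conditions hold. Choose even lattices $K=K_0\subset\cdots\subset K_t$ with successive indices $p$ and with $K_t$ maximal. Write $\Delta_i=\Delta(K_i)$, so that $\Delta_{i+1}=e_i^\perp/\langle e_i\rangle$. Then
$$|p\Delta_{i+1}|\le|p(e_i^\perp)|\le|p\Delta_i|.$$
The condition on $g_2$ forces equality throughout. Thus $e_i\notin p(e_i^\perp)=p\Delta_i=\Delta_i[p]^\perp$.

Choose $v_i\in\Delta_i[p]$ with $B(e_i,v_i)\ne0$. The plane $P_i=\langle e_i,v_i\rangle$ is nondegenerate, and its orthogonal complement in $\Delta_i$ is isometric to $\Delta_{i+1}$. Hence
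$$\Delta\simeq P_0\perp\cdots\perp P_{t-1}\perp\Delta_t.$$
The plane $P_i$ is hyperbolic provided $pq(v_i)=0$.

If $pq$ vanishes on $\Delta_t[p]$, then by the condition on $g_1$ it vanishes on $\Delta[p]$, so every $P_i$ is hyperbolic. Otherwise $p=2$, and $pq$ is nonzero on each $P_i^\perp[p]$. Adding a suitable element of $P_i^\perp[p]$ to $v_i$, we can again arrange that $pq(v_i)=0$. In either case $D(K)$ is regular, and Lemma 6.1(a) applies. $\square$
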